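\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathsf D}
\def\cO{\mathcal O}
\def\W{\mathcal W}
\def\sign{\operatorname{sign}}
\def\spec{\operatorname{spec}}
\def\diag{\operatorname{diag}}
\def\poscal#1#2{\langle#1,#2\rangle}
\def\norm#1{\Vert#1\Vert}
\def\jap#1{\langle#1\rangle}

\begin{document}
\title{On the spectrum of the Weyl quantization of the phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the norm and the spectrum of the Wigner--Weyl phase operator, the Weyl quantization of the polar angle $\varphi\in(-\pi,\pi)$ of the phase plane. The spectrum is $[-\pi\kappa,\pi\kappa]$, where $\kappa$ is the maximum of an explicit function and $1.0432<\kappa<1.044$. The conjecture of Dubin, Hennings and Smith, according to which the spectrum is $[-\pi,\pi]$, is therefore false. We also show that there is no singular continuous spectrum. The proof compares the phase with the difference of two adjacent quarter-planes.
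\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The conjecture of Dubin, Hennings and Smith}
Let $\varphi(x,\xi)=\operatorname{Arg}(x+i\xi)\in(-\pi,\pi)$ be the phase of the classical harmonic oscillator, defined off the half-line $\{\xi=0,\ x\le0\}$. For $u,v\in\mathscr S(\R)$, the Wigner distribution
$$
\W(u,v)(x,\xi)=\int e^{-2i\pi z\xi}\,u(x+\tfrac z2)\,\bar v(x-\tfrac z2)\,dz
$$
belongs to $\mathscr S(\R^2)$. The \emph{Wigner--Weyl phase operator} $\Phi$ is defined by
\begin{equation}\label{defphi}
\poscal{\Phi u}{v}_{L^2(\R)}=\iint\varphi(x,\xi)\,\W(u,v)(x,\xi)\,dx\,d\xi .
\end{equation}
Smith, Dubin and Hennings \cite{SDH,DHS94} proposed it as a solution to the problem of defining the phase of a quantum oscillator, a problem reviewed in \cite{Lynch}. The operator $\Phi$ is bounded and self-adjoint. Its spectrum is the set of possible outcomes of a measurement of this phase, and these authors conjectured\footnote{We paraphrase the discussion in the monograph \cite{DHS00}, where the operator is denoted by $\Delta[\varphi]$. Our proofs use none of the earlier estimates on $\Phi$.} that it coincides with the classical range:
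\begin{equation}\label{conj}
\spec\Phi=[-\pi,\pi],\qquad\text{and in particular}\qquad\norm\Phi=\pi .
\end{equation}

\subsection{A reformulation, state of the art, main result}
To our knowledge, the best results in the literature are those collected in \cite{DHS00}:
$$
[-\pi,\pi]\subset\spec\Phi,\qquad\norm\Phi\le3\pi/2 .
$$
Thus \eqref{conj} amounts to the inequality
\begin{equation}\label{conj2}
\Big|\iint\varphi\,\W(u,u)\,dx\,d\xi\Big|\le\pi\norm u^2_{L^2(\R)}\qquad\text{for all }u\in\mathscr S(\R).
\end{equation}
This is obvious when $\W(u,u)\ge0$. The analogue of \eqref{conj} holds for the Toeplitz phase operator of Garrison and Wong \cite{GW} and Galindo \cite{Gal}.

Much more is known about the quantization of a sector. Werner \cite{Wer} and Wood and Bracken \cite{WB} found that its spectrum is approximately $[-0.15594,1.00768]$. Delourme, Duyckaerts and Lerner \cite{DDL} gave a proof, with controlled round-off errors, that this spectrum goes beyond $1$, and deduced that Flandrin's conjecture on convex sets is false. An analytic treatment is in \cite{Ler}. Writing $\varphi$ as a superposition of sectors and using these figures lowers the bound on $\norm\Phi$ to about $3.66$, but does not decide \eqref{conj2}.

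For $\tau\in\R$, we set
\begin{gather}
G(\tau)=\frac1\pi\int_0^{\infty}\frac{\sin(\tau r)}{\cosh(r/2)}\,dr=\frac2\pi\sum_{k\ge0}\frac{(-1)^k\,\tau}{(k+\frac12)^2+\tau^2},\label{defG}\\
\lambda_\pm(\tau)=\frac12\Big(\tanh\pi\tau\pm\sqrt{1+G(\tau)^2}\Big),\qquad\kappa=\sup_{\tau\in\R}\lambda_+(\tau).\label{deflambda}
\end{gather}

\begin{theorem}\label{thmmain}
Let $\Phi$ be the operator defined by \eqref{defphi}.
\begin{enumerate}
\item[(i)] We have
$$
\spec\Phi=[-\pi\kappa,\pi\kappa],\qquad 1.0432<\kappa<1.044,
$$
so that $3.277<\norm\Phi=\pi\kappa<3.280$. The endpoints $\pm\pi\kappa$ are not eigenvalues.
\item[(ii)] The singular continuous spectrum of $\Phi$ is empty, and the absolutely continuous spectrum is the whole interval $[-\pi\kappa,\pi\kappa]$. There is a finite set $\mathcal T$ such that the eigenvalues outside $\mathcal T$, if there are any, have finite multiplicity and can accumulate only on $\mathcal T$.
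\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{secfinal}. The idea that we take from \cite{DDL} is to pass, by dilation, to a scale-invariant model made of quarter-planes, and to cut $L^2(\R)$ at the origin. The two half-lines are then coupled by a kernel dominated by that of the Hardy operator, and this coupling pushes the spectrum beyond the classical range. We diagonalize the model by the Mellin transform, as was done for sectors in \cite{Wer,WB,Ler}.

Such an argument gives only a lower bound for the norm. The new point is that $\Phi/\pi$ is also an \emph{average of unitary conjugates of the same model} (Proposition \ref{proavg}), so that the lower bound is attained. Part (ii) is obtained by Mourre's method \cite{Mou}.

\subsection{Weyl quantization}
For $a\in L^\infty(\R^2)$, the Weyl quantization $a^w$ is the sesquilinear form
$$
\poscal{a^wu}{v}=\iint a\,\W(u,v)\,dx\,d\xi,\qquad u,v\in\mathscr S(\R).
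$$
When this form is bounded on $L^2(\R)$, we identify it with an operator, which is self-adjoint if $a$ is real. For $S\in SL(2,\R)$, there is a unitary operator $\mathcal M$, preserving $\mathscr S(\R)$, such that
\begin{equation}\label{segal}
(a\circ S)^w=\mathcal M^*a^w\mathcal M
\end{equation}
for all $a$; see \cite[Theorem 18.5.9]{Hor}. For a shear, this reads
\begin{equation}\label{shear}
\big(a(x,\xi-sx)\big)^w=U_s\,a^w\,U_s^*,\qquad (U_su)(x)=e^{i\pi sx^2}u(x).
\end{equation}
By \eqref{segal}, moving the cut of the angle only adds a constant to $\Phi$, up to unitary equivalence. Since $\varphi$ is homogeneous of degree $0$, the value of Planck's constant plays no role either. We rotate the plane by a right angle and work with
\begin{equation}\label{defpsi}
\vartheta(x,\xi)=\varphi(-\xi,x)=\frac\pi2\sign x+\arctan\frac\xi x,\qquad\Psi=\vartheta^w .
\end{equation}
The operators $\Phi$ and $\Psi$ are unitarily equivalent.

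\section{Two adjacent quarter-planes}
\subsection{Definitions}
With $H=\mathbf 1_{\R_+}$, we define
\begin{equation}\label{defB}
C=(\sign x\,\sign\xi)^w,\qquad B=\big(\sign x\;H(\xi)\big)^w=\tfrac12\sign x+\tfrac12C .
\end{equation}
The symbol of $B$ equals $1$ on the first quarter-plane, $-1$ on the second, and $0$ elsewhere. The next proof follows \cite[Section 2]{DDL}.

\begin{pro}\label{probdd}
For $\delta>0$, let $C_\delta$ be the operator with kernel
\begin{equation}\label{kerC}
\frac i\pi\,\frac{\sign(x+y)}{x-y}\,\mathbf 1_{\{|x-y|>\delta\}}.
\end{equation}
The operators $C_\delta$ are uniformly bounded on $L^2(\R)$ and converge strongly to $C$ as $\delta\to0$. In particular, $B$ and $C$ are bounded and self-adjoint.
\end{pro}

\begin{proof}
On each of the two quadrants where $xy>0$, the kernel \eqref{kerC} is a constant multiple of that of the truncated Hilbert transform. These truncations are uniformly bounded and converge strongly. Where $xy<0$, the modulus of \eqref{kerC} is at most $1/(\pi(|x|+|y|))$. This is the kernel of the Hardy operator, which has norm $1$ on $L^2(\R_+)$, so dominated convergence applies to this part. Thus $C_\delta$ is uniformly bounded and has a strong limit.

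To identify the limit, let $u,v\in\mathscr S(\R)$. We have
$$
\int\sign\xi\;\W(u,v)(m,\xi)\,d\xi=\lim_{\delta\to0}\int_{|z|>\delta}u(m+\tfrac z2)\,\bar v(m-\tfrac z2)\,\frac{dz}{i\pi z},
$$
with convergence in $L^1(dm)$. We multiply by $\sign m$, integrate in $m$, and set $y=m+\frac z2$, $x=m-\frac z2$. This gives $\poscal{Cu}v=\lim\poscal{C_\delta u}v$.
\end{proof}

\subsection{Diagonalization}
We identify $L^2(\R)$ with $L^2(\R_+;\C^2)$ through $u\mapsto(u_+,u_-)$, where $u_\pm(x)=2^{-1/2}(u(x)\pm u(-x))$ for $x>0$. Let
$$
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
Multiplication by $\sign x$ becomes $\sigma_1$. The operator $C$ commutes with parity and becomes $\diag(C_+,C_-)$, where $C_\pm$ has the kernel
\begin{equation}\label{kerCpm}
\frac i\pi\Big(\frac1{x-y}\pm\frac{\sign(x-y)}{x+y}\Big)=\frac{2i}\pi\,\frac{M_\pm(x,y)}{x^2-y^2},\qquad M_+=\max,\quad M_-=\min .
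\end{equation}
Here and below, kernels are principal values at the diagonal. On smooth compactly supported functions, such principal values are unaffected by a smooth change of variable.

For functions of $t\in\R$, we write $\D=-i\,d/dt$. Thus convolution with $k$ is the operator $a(\D)$, where $a(\tau)=\int e^{-i\tau r}k(r)\,dr$.

\begin{lem}\label{lemmellin}
The unitary map $u_\pm\mapsto e^{t/2}u_\pm(e^t)$ transforms $C_\pm$ into $\tanh(\pi\D)\pm G(\D)$. It transforms $B$ into $\mathbf B(\D)$, where
\begin{equation}\label{symbB}
\mathbf B(\tau)=\tfrac12\big(\tanh\pi\tau+G(\tau)\,\sigma_3+\sigma_1\big).
\end{equation}
The eigenvalues of the matrix $\mathbf B(\tau)$ are the numbers $\lambda_\pm(\tau)$ of \eqref{deflambda}.
\end{lem}

\begin{proof}
Let $x=e^t$, $y=e^{t'}$ and $r=t-t'$. Then $x^2-y^2=2xy\sinh r$ and $M_\pm(x,y)=\sqrt{xy}\,e^{\pm|r|/2}$. The new kernel is \eqref{kerCpm} multiplied by $\sqrt{xy}$, that is
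\begin{equation}\label{kermellin}
\frac i\pi\,\frac{e^{\pm|r|/2}}{\sinh r}=\frac i{2\pi}\Big(\frac1{\sinh(r/2)}\pm\frac{\sign r}{\cosh(r/2)}\Big).
\end{equation}
Since $\int_0^\infty\frac{\sin\tau r}{\sinh(r/2)}\,dr=\pi\tanh\pi\tau$, its Fourier transform is $\tanh\pi\tau\pm G(\tau)$. Formula \eqref{symbB} follows from \eqref{defB}, and the eigenvalues from $(G\sigma_3+\sigma_1)^2=1+G^2$.
\end{proof}

The series in \eqref{defG} comes from $1/\cosh(r/2)=2\sum_{k\ge0}(-1)^ke^{-(k+1/2)r}$.

\begin{pro}\label{proB}
The supremum $\kappa$ is attained, and $\kappa>1$. The functions $\lambda_\pm$ have finitely many critical points. The spectrum of $B$ is $[-\kappa,\kappa]$, and $B$ has no eigenvalue.
\end{pro}

\begin{proof}
The function $G$ is odd and real-analytic, and it is bounded together with all its derivatives. Integrations by parts in \eqref{defG} give
$$
G(\tau)=\frac1{\pi\tau}+O(|\tau|^{-3}),\qquad G'(\tau)=-\frac1{\pi\tau^2}+O(|\tau|^{-3}),\qquad|\tau|\to\infty .
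$$
Hence $\lambda_+$, which is positive, tends to $0$ at $-\infty$ and to $1$ at $+\infty$. Since $1-\tanh\pi\tau$ decays exponentially, we have
$$
\lambda_+(\tau)=1+\frac1{4\pi^2\tau^2}+O(\tau^{-4}),\qquad\tau\to+\infty .
$$
So $\kappa>1$, the supremum is attained, and the range of $\lambda_+$ is $(0,\kappa]$. As $\lambda_-(\tau)=-\lambda_+(-\tau)$, Lemma \ref{lemmellin} gives $\spec B=[-\kappa,\kappa]$.

Moreover $2\lambda_+'(\tau)\sim-\pi^{-2}\tau^{-3}$ as $|\tau|\to\infty$, so the analytic function $\lambda_+'$ has finitely many zeros. The level sets of $\lambda_\pm$ are therefore finite, and $B$ has no eigenvalue.
\end{proof}

\section{From the quarter-planes to the phase}
\subsection{The phase as an average}
For $\varepsilon>0$, let $\Psi_\varepsilon=\big(\vartheta(\varepsilon x,\xi/\varepsilon)\big)^w$. By \eqref{segal}, it is unitarily equivalent to $\Psi=\Psi_1$.

\begin{pro}\label{proavg}
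For every $\varepsilon>0$, we have, as a strongly convergent integral,
\begin{equation}\label{avg}
\Psi_\varepsilon=\int_\R U_{\varepsilon^2s}\,B\,U^*_{\varepsilon^2s}\,\frac{ds}{1+s^2}.
\end{equation}
\end{pro}

\begin{proof}
We have $\arctan p=\frac12\int\sign(p-s)\frac{ds}{1+s^2}$ for $p\in\R$. Taking $p=\xi/(\varepsilon^2x)$ and using \eqref{defpsi}, we obtain for $x\ne0$
$$
\vartheta(\varepsilon x,\xi/\varepsilon)=\int_\R\sign x\;H(\xi-\varepsilon^2sx)\,\frac{ds}{1+s^2}.
$$
We integrate this identity against $\W(u,v)\in\mathscr S(\R^2)$. Fubini's theorem and \eqref{shear} give \eqref{avg} as an identity of forms on $\mathscr S(\R)$. The integral converges strongly because $B$ is bounded and $s\mapsto U_s$ is a strongly continuous unitary group.
\end{proof}

\subsection{The spectrum}
\begin{theorem}\label{thmspec}
We have $\spec\Psi=[-\pi\kappa,\pi\kappa]$, and $\pm\pi\kappa$ are not eigenvalues of $\Psi$.
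\end{theorem}

\begin{proof}
The measure $ds/(1+s^2)$ has mass $\pi$, so \eqref{avg} and Proposition \ref{proB} give $\norm\Psi\le\pi\kappa$.

By dominated convergence in \eqref{avg}, $\Psi_\varepsilon$ tends strongly to $\pi B$ as $\varepsilon\to0$. Let $\lambda\in\R$ be at distance $d>0$ from $\spec\Psi$. Then $\norm{(\Psi_\varepsilon-\lambda)u}\ge d\norm u$ for all $\varepsilon$ and $u$. In the limit, $\norm{(\pi B-\lambda)u}\ge d\norm u$, so that $\lambda\notin\spec(\pi B)$. This proves that $[-\pi\kappa,\pi\kappa]\subset\spec\Psi$.

Finally, $\kappa\mp B$ is non-negative and injective. Thus, for $u\ne0$,
$$
\poscal{(\pi\kappa\mp\Psi)u}{u}=\int\poscal{(\kappa\mp B)U_s^*u}{U_s^*u}\,\frac{ds}{1+s^2}>0 .\qedhere
$$
\end{proof}

Since $\kappa>1$, this already disproves \eqref{conj}, without any numerical work.

\subsection{The kernel}
A formula of the following kind goes back to Dubin, Hennings and Smith \cite{DHS00}.

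\begin{lem}\label{lemker}
On $L^2(\R_+;\C^2)$, we have $\Psi=\frac\pi2\sigma_1+\diag(T_+,T_-)$, where $T_\pm$ has the kernel
\begin{equation}\label{kerT}
i\,e^{-\pi|x^2-y^2|}\,\frac{M_\pm(x,y)}{x^2-y^2}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{defB}, \eqref{avg} and Proposition \ref{probdd}, the operator $\Psi-\frac\pi2\sign x$ is the strong limit of $\frac12\int U_sC_\delta U_s^*\frac{ds}{1+s^2}$. Since
$$
\int e^{i\pi s(x^2-y^2)}\frac{ds}{1+s^2}=\pi e^{-\pi|x^2-y^2|},
$$
the kernel of this last operator is \eqref{kerC} multiplied by $\frac\pi2e^{-\pi|x^2-y^2|}$. This factor is even in $x$ and in $y$, so the result follows from \eqref{kerCpm}.
\end{proof}

\section{The nature of the spectrum}
\subsection{Main result and method}
We define the set of thresholds
$$
\mathcal T=\{-\pi,0,\pi\}\cup\{\pi\lambda_+(\tau):\lambda'_+(\tau)=0\}\cup\{\pi\lambda_-(\tau):\lambda'_-(\tau)=0\}.
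$$
It is finite by Proposition \ref{proB}.

\begin{theorem}\label{thmtype}
Let $I$ be a bounded open interval whose closure does not meet $\mathcal T$. Then $\Psi$ has no singular continuous spectrum in $I$, and at most finitely many eigenvalues in $I$, counted with multiplicity.
\end{theorem}

We use the following form of Mourre's theorem; see \cite{Mou} and \cite[Corollary 7.2.11, Theorem 7.4.2]{ABG}. Let $\Psi$ be bounded and self-adjoint, and let $A$ be self-adjoint. Assume that the forms $i[\Psi,A]$ and $[[\Psi,A],A]$, defined on the domain of $A$, extend to bounded operators. Assume also that the spectral projection $E_I$ of $\Psi$ satisfies
\begin{equation}\label{mourre}
E_I\,i[\Psi,A]\,E_I\ge cE_I+(\text{a compact operator})
\end{equation}
for some $c>0$. Then the conclusions of Theorem \ref{thmtype} hold.

We first show that, in a suitable variable, $\Psi$ is close to a convolution operator at each end of the half-line. We then build $A$ from the group velocities of these two operators, in the manner of \cite{GN}.

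\subsection{The two ends of the half-line}
Fix a smooth function $h:(0,\infty)\to\R$ with $h'>0$, such that $h(x)=\log x$ for $x\le1/e$ and $h(x)=\pi x^2$ for $x\ge1$. We make the unitary change of variable $t=h(x)$ and keep the name $\Psi$ for the resulting operator on $L^2(\R;\C^2)$. With $t'=h(y)$ and $r=t-t'$, the kernel \eqref{kerT} becomes
\begin{equation}\label{kerk}
k_\pm(t,t')=\frac{i\,e^{-\pi|x^2-y^2|}\,M_\pm(x,y)}{(x^2-y^2)\sqrt{h'(x)h'(y)}}.
\end{equation}
In particular, with $l_\pm(r)=ie^{\pm|r|/2}/(2\sinh r)$,
\begin{align}
k_\pm(t,t')&=e^{-\pi|e^{2t}-e^{2t'}|}\,l_\pm(r)&&\text{for }t,t'\le-1,\label{left}\\
k_\pm(t,t')&=\frac{i\,e^{-|r|}}{2r}\,\exp\Big(\pm\frac14\Big|\log\frac{t'}t\Big|\Big)&&\text{for }t,t'\ge\pi .\label{right}
\end{align}
We introduce the matrix symbols
$$
L(\tau)=\pi\mathbf B(\tau),\qquad R(\tau)=\frac\pi2\sigma_1+\arctan\tau,\qquad N(\tau)=\frac{\tau}{4(1+\tau^2)}\,\sigma_3 .
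$$
The convolution kernels of $L(\D)-\frac\pi2\sigma_1$, $R(\D)-\frac\pi2\sigma_1$ and $N(\D)$ are respectively
$$
\diag(l_+,l_-),\qquad\frac{ie^{-|r|}}{2r},\qquad\frac i8(\sign r)\,e^{-|r|}\sigma_3 .
$$
Let $\chi_R(t)$ be smooth, with values in $[0,1]$, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. We set $\chi_L=1-\chi_R$, $\rho=\chi_R/t$ and $\jap t=(1+t^2)^{1/2}$.

\begin{lem}\label{lemends}
We have
\begin{equation}\label{ends}
\Psi=\chi_L\,L(\D)+\chi_R\,R(\D)+\rho\,N(\D)+K,
\end{equation}
where the kernel of $K$ is $O\big(\jap t^{-2}e^{-|t-t'|/4}\big)$.
\end{lem}

\begin{proof}
The terms $\frac\pi2\sigma_1$ cancel, so the kernel of $K$ is a diagonal matrix.

We first check that $k_\pm(t,t')=O(e^{-|r|/2})$ for $|r|\ge1$. By symmetry we may assume $t>t'$.
\begin{itemize}
\item Let $t\le\pi+1$. In this range $xh'(x)$ lies between two positive constants and $h(x)-\log x$ is bounded. So $x/y$ stays away from $1$, and \eqref{kerk} is $O(\sqrt{y/x})=O(e^{-r/2})$.
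\item Let $t'\ge\pi$. Then the bound follows from \eqref{right}, since $t/t'\le1+r$.
\item Let $t'\le\pi$ and $t\ge\pi+1$. Then $\pi(x^2-y^2)\ge t-\pi\ge1$, and \eqref{kerk} is $O(t^{1/4}e^{-t}e^{t'/2})=O(e^{-r/2})$.
\end{itemize}
The three convolution kernels satisfy the same bound. This proves the lemma in the region $|r|\ge\max(1,|t|/2)$, where $\jap t^2=O(e^{|r|/4})$.

Assume now that $|r|\le\max(1,|t|/2)$.
\begin{itemize}
\item Let $|t|\le4\pi$. By \eqref{kerk}, $r\,k_\pm(t,t')$ is locally Lipschitz and equals $i/2$ on the diagonal. The same holds for $r\,l_\pm(r)$ and $ie^{-|r|}/2$. As $\chi_L+\chi_R=1$, the kernel of $K$ is bounded in this region.
\item Let $t\le-4\pi$. Then $t'\le t/2$, so $|e^{2t}-e^{2t'}|\le2|r|e^{t}$. By \eqref{left}, the kernel of $K$ is $O(e^t\jap re^{-|r|/2})$.
\item Let $t\ge4\pi$. Then $t'\ge2\pi$ and
$$
\exp\big(\pm\tfrac14|\log(t'/t)|\big)=1\pm\frac{|r|}{4t}+O\Big(\frac{r^2}{t^2}\Big).
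$$
By \eqref{right}, the kernel of $K$ is $O(t^{-2}|r|e^{-|r|})$.\qedhere
\end{itemize}
\end{proof}

\subsection{The conjugate operator}
Let $L^2_s=\jap t^{-s}L^2(\R;\C^2)$ and $\mathscr D=\bigcap_sL^2_s$. We denote by $\cO_j$ the class of operators that are bounded from $L^2_s$ to $L^2_{s+j}$ for every real $s$. It is stable under adjoints, and $\cO_j\cO_k\subset\cO_{j+k}$. By Schur's test, $K\in\cO_2$.

After a Fourier transformation, $L^2_s$ is a Sobolev space and the usual pseudo-differential calculus applies \cite[Section 18.1]{Hor}. Let $a(\tau)$ be a matrix function bounded with all its derivatives. Let $S^k$ be the class of smooth scalar functions $m$ with $m^{(n)}(t)=O(\jap t^{k-n})$ for all $n$. Then $a(\D)\in\cO_0$, and for $m\in S^k$,
\begin{equation}\label{calc}
m\in\cO_{-k},\qquad i[a(\D),m]-m'\,a'(\D)\in\cO_{2-k},\qquad[a(\D),m]\in\cO_{1-k}.
\end{equation}
Moreover, if $m_1,m_2$ belong to such classes, then
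\begin{equation}\label{disjoint}
\operatorname{supp}m_1\cap\operatorname{supp}m_2\ \text{compact}\quad\Longrightarrow\quad m_1\,a(\D)\,m_2\in\cO_j\ \text{ for all }j .
\end{equation}
In particular $\Psi\in\cO_0$. From now on we omit the argument $\D$ of the multipliers.

The matrix $L(\tau)$ has the eigenvalues $\mu_\pm=\pi\lambda_\pm$ and the spectral projections
$$
P_\pm=\frac12\Big(1\pm\frac{G\sigma_3+\sigma_1}{\sqrt{1+G^2}}\Big).
$$
All these functions are bounded with all their derivatives. With $V(\tau)=(1+\tau^2)^{-1}$, $m_L=t\chi_L$ and $m_R=t\chi_R$, we set
$$
X_L=\sum_\pm P_\pm\,m_L\,\mu'_\pm P_\pm,\qquad X_R=m_RV,\qquad A=\tfrac12(X_L+X_R+X_L^*+X_R^*).
$$
The operator $A$ is symmetric on $\mathscr D$. By \eqref{calc}, both $A$ and $[A,\jap t]$ belong to $\cO_{-1}$. Nelson's commutator theorem \cite[Theorem X.37]{RS}, with the comparison operator $\jap t$, shows that $A$ is essentially self-adjoint on $\mathscr D$. We keep the notation $A$ for its closure.

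\begin{lem}\label{lemcomm}
Let $W_L=\sum_\pm(\mu'_\pm)^2P_\pm$ and $W_R=V^2$. Then
\begin{equation}\label{comm}
i[\Psi,A]=\chi_LW_L+\chi_RW_R+K_1,\qquad K_1\in\cO_1,
\end{equation}
and $[[\Psi,A],A]$ is bounded.
\end{lem}

\begin{proof}
We compute on $\mathscr D$, which is a core for $A$ and is preserved by all the operators involved. We write $\equiv$ for equality modulo $\cO_1$. By \eqref{ends},
$$
\Psi-L=\chi_R(R-L)+\rho N+K .
$$
By \eqref{disjoint}, the product of this operator with $X_L$, on either side, belongs to $\cO_1$. Since $m_L'-\chi_L$ has compact support, \eqref{calc} gives
$$
i[\Psi,X_L]\equiv i[L,X_L]=\sum_\pm P_\pm\,i[\mu_\pm,m_L]\,\mu'_\pm P_\pm\equiv\chi_LW_L .
$$
In the same way, $[\Psi,X_R]\equiv[R+\rho N,X_R]$. The multiplier $V$ is scalar and $\rho\in S^{-1}$, so
$$
[\rho N,X_R]=\rho\,[N,m_R]\,V+m_R\,[\rho,V]\,N\equiv0 .
$$
Also $i[R,X_R]=i[R,m_R]V\equiv\chi_RW_R$, because $R'=V$. The operator $\chi_LW_L+\chi_RW_R$ is symmetric modulo $\cO_1$, so taking real parts gives \eqref{comm}.

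Let $Z=i[\Psi,A]$. The products of $K_1$ with $X_L$ and $X_R$ belong to $\cO_0$. By \eqref{disjoint}, the commutators $[Z,X_L]$ and $[Z,X_R]$ are therefore equal modulo $\cO_0$ to
$$
[W_L,X_L]=\sum_\pm P_\pm\,[(\mu'_\pm)^2,m_L]\,\mu_\pm'P_\pm\qquad\text{and}\qquad[W_R,X_R]=[V^2,m_R]\,V .
$$
Both belong to $\cO_0$ by \eqref{calc}. As $Z$ is symmetric, $[Z,A]$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thmtype}}
It remains to prove \eqref{mourre}. Let $\mathcal A$ be the $C^*$-algebra of pairs $(a,b)$ of continuous $2\times2$ matrix functions on $[-\infty,+\infty]$ such that $a(\pm\infty)=b(\pm\infty)$. Let $q(a,b)$ be the class of $\chi_La(\D)+\chi_Rb(\D)$ modulo compact operators. We use two facts.
\begin{itemize}
\item The operator $m(t)a(\D)$ is compact if $m$ and $a$ are bounded and tend to $0$ at infinity. This applies to $\chi_L\chi_R\,(a-b)(\D)$ for $(a,b)\in\mathcal A$.
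\item The commutator $[\chi_R,a(\D)]$ is compact if $a$ is continuous on $[-\infty,+\infty]$. By density, we may assume $a'\in C_c^\infty$. The kernel is then $(\chi_R(t)-\chi_R(t'))/(t-t')$ times a Schwartz function of $t-t'$, and it is square integrable.
\end{itemize}
They imply that $q$ is a unital $*$-homomorphism from $\mathcal A$ to the Calkin algebra.

Both $L$ and $R$ tend to $\frac\pi2(\sigma_1\pm1)$ at $\pm\infty$, and both $W_L$ and $W_R$ tend to $0$. So $(L,R)$ and $(W_L,W_R)$ belong to $\mathcal A$. In \eqref{ends}, the operators $\rho N$ and $K$ are compact. Hence the class of $\Psi$ is $q(L,R)$, and the class of $f(\Psi)$ is $q(f(L),f(R))$ for every continuous $f$.

Choose a real $f\in C_c(\R\setminus\mathcal T)$ equal to $1$ on $I$. The matrices $\frac\pi2(\sigma_1\pm1)$ have their eigenvalues in $\{-\pi,0,\pi\}$, so $f(L)$ and $f(R)$ vanish for large $|\tau|$. It follows that $\jap t^{-1}f(\Psi)$ is compact, and so is $K_1f(\Psi)$.

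The set of $\tau$ such that $\mu_\pm(\tau)\in\operatorname{supp}f$ is compact, and $\mu'_\pm$ does not vanish on it, by the definition of $\mathcal T$. The function $W_R$ is positive everywhere. So there is $c>0$ such that, for all $\tau$,
$$
f(L)(W_L-c)f(L)\ge0,\qquad f(R)(W_R-c)f(R)\ge0 .
$$
By \eqref{comm}, the image of this pair under $q$ is the class of $f(\Psi)\big(i[\Psi,A]-c\big)f(\Psi)$. That operator is therefore non-negative up to a compact operator. Multiplying by $E_I$ on both sides gives \eqref{mourre}.\qed

\section{Numerics}
\subsection{Statement and tabulated values}
\begin{pro}\label{pronum}
We have $1.0432<\kappa<1.044$.
\end{pro}

The proof can be checked with a pocket calculator. Since $\lambda_+(-\tau)\le\lambda_+(\tau)$ for $\tau\ge0$, we consider only $\tau\ge0$. We write
$$
G=\frac2\pi S,\qquad S=\sum_{k\ge0}(-1)^ka_k,\qquad a_k(\tau)=\frac{\tau}{(k+\frac12)^2+\tau^2}.
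$$
The terms $a_k$ decrease with $k$, so that
\begin{equation}\label{crude}
0\le S\le(a_0-a_1)+a_2,\qquad a_0-a_1=\frac{2a_0}{\tau^2+9/4}.
\end{equation}
Note that $a_0\le1$, that $a_0-a_1$ decreases for $\tau\ge\frac12$, and that $a_2$ increases on $[0,\frac52]$ up to its maximum $\frac15$.

For $\tau\le1$, the sequence $(a_k)_{k\ge30}$ is convex. Hence $S-\sum_{k<30}(-1)^ka_k-\frac12a_{30}$ lies between $0$ and $\frac12(a_{30}-a_{31})\le4\cdot10^{-5}$. In the following table, the error is less than $10^{-4}$ on $S$ and less than $3\cdot10^{-5}$ on the last two lines.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\tau$&0.5&0.6&0.7&0.8&0.9&1\\ \hline
$S$&0.8517&0.8145&0.7598&0.6992&0.6393&0.5831\\ \hline
$\tanh\pi\tau$&0.91715&0.95493&0.97570&0.98696&0.99302&0.99627\\ \hline
$\lambda_+$&1.02734&1.04069&1.04327&1.04078&1.03633&1.03147\\ \hline
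\end{tabular}
\end{center}

\noindent The value at $\tau=0.7$ proves the lower bound.

\subsection{The upper bound}
\emph{Step 1: outside $[0.5,1]$.} We use \eqref{crude}.
\begin{itemize}
\item On $[0,0.4]$, we have $S\le0.966$ and $\tanh\pi\tau\le0.851$, so $\lambda_+<1.02$.
\item On $[0.4,0.5]$, we have $S\le0.907$ and $\tanh\pi\tau\le0.918$, so $\lambda_+<1.04$.
\item On $[1,1.3]$, we have $S\le0.493+0.164$, and on $[1.3,\infty)$ we have $S\le0.341+0.2$. Thus $S\le0.657$ and $\lambda_+<1.043$ for $\tau\ge1$.
\end{itemize}

\emph{Step 2: a bound on the second derivative in $[0.5,1]$.} With $s=k+\frac12$, we have
$$
a_k''(\tau)=\frac{2\tau(\tau^2-3s^2)}{(s^2+\tau^2)^3}.
$$
For $k\ge1$, this is negative and its modulus decreases with $k$. Hence $S''\ge a_0''$. The function $a_0''$ increases on $[0.5,1]$, with $a_0''(0.5)=-4$ and $a_0''(0.6)>-2.07$.

The function $(\tanh\pi\tau)''$ also increases on this interval. It exceeds $-2.88$ at $0.5$ and $-1.67$ at $0.6$. Finally, \eqref{crude} gives $0\le G\le0.6$, so that
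$$
\big(\sqrt{1+G^2}\,\big)''\ge\frac{GG''}{\sqrt{1+G^2}}\ge0.52\cdot\frac2\pi\min(a_0'',0).
$$
We obtain $\lambda_+''\ge-2.2$ on $[0.5,0.6]$ and $\lambda_+''\ge-1.2$ on $[0.6,1]$.

\emph{Step 3: interpolation.} If $\lambda_+''\ge-\gamma$ on $[\tau_1,\tau_2]$, then $\lambda_+$ exceeds its chord by at most $\frac\gamma2(\tau-\tau_1)(\tau_2-\tau)$. By the table, $\lambda_+\le1.0433$ at $0.7$, and $\lambda_+\le1.0409$ at the other nodes. On $[0.5,0.6]$ and on $[0.8,1]$, we get $\lambda_+\le1.0409+2.2/800<1.044$. On $[0.6,0.8]$, with $d=|\tau-0.7|$, we get
$$
\lambda_+\le1.0433-0.024\,d+0.6\,d\,(0.1-d)\le1.0433+0.00054<1.044 .
$$
This proves Proposition \ref{pronum}.\qed

\section{Proof of the main result, further comments}\label{secfinal}
\subsection{Proof of Theorem \ref{thmmain}}
The operator $\Phi$ is unitarily equivalent to $\Psi$, so part (i) follows from Theorem \ref{thmspec} and Proposition \ref{pronum}.

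The set $\R\setminus\mathcal T$ is a countable union of intervals to which Theorem \ref{thmtype} applies, and $\mathcal T$ is finite. Hence there is no singular continuous spectrum, and the statement on eigenvalues holds. The closure of the set of eigenvalues is then countable. Its complement in $[-\pi\kappa,\pi\kappa]$ is dense in this interval and is contained in the absolutely continuous spectrum, which is closed. This proves (ii).\qed

\subsection{Other functions of the angle}
One might hope to remove the excess by relabelling the angle. For odd relabellings this is impossible, and the phase itself is the best choice.

\begin{pro}
Let $f$ be an odd bounded Borel function on $(-\pi,\pi)$, continuous at $0$ and having a limit $\ell$ at $\pi$. Then
$$
\sup_{u\in\mathscr S(\R),\ \norm u=1}\Big|\iint f(\varphi)\,\W(u,u)\,dx\,d\xi\Big|\ge\kappa|\ell| ,
$$
with equality when $f$ is linear.
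\end{pro}

\begin{proof}
By \eqref{segal}, the supremum is unchanged if we replace $\varphi$ by $\vartheta(\varepsilon x,\xi/\varepsilon)$. As $\varepsilon\to0$, the function $f(\vartheta(\varepsilon x,\xi/\varepsilon))$ converges boundedly and almost everywhere to $\ell\sign x\,H(\xi)$. So the supremum is at least $|\ell|\,|\poscal{Bu}u|$ for each normalized $u\in\mathscr S(\R)$, hence at least $\kappa|\ell|$. The linear case is Theorem \ref{thmmain}.
\end{proof}

The phase modulo $\pi$ can be treated like the phase. Its quantization is the arrival time operator of the oscillator, up to a sign and a unitary equivalence, and we have
$$
\big(\arctan(\xi/x)\big)^w=\frac12\int U_sCU_s^*\,\frac{ds}{1+s^2}.
$$
Lemma \ref{lemmellin} and the proof of Theorem \ref{thmspec} show that its spectrum is $[-\frac\pi2\kappa',\frac\pi2\kappa']$, where $\kappa'=\norm C=\max_\tau(\tanh\pi\tau+G(\tau))$. The number $\kappa'/2$ is the double-wedge constant of \cite{Wer,WB}, quoted in \cite{ZS} as $0.736824$. This gives an independent check of our formulas, since the table yields $\frac12(\tanh\pi\tau+G(\tau))\approx0.7367$ at $\tau=0.6$.

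\subsection{Further comments}
By density, there is a normalized $u\in\mathscr S(\R)$ whose mean phase $\iint\varphi\,\W(u,u)\,dx\,d\xi$ exceeds $3.277$. The largest eigenvalue of the $n\times n$ section of $\Phi$ in the Hermite basis increases to $\pi\kappa$, so it exceeds $\pi$ for large $n$. We have not estimated the first such $n$.

Theorem \ref{thmmain} determines the norm, the spectrum and its continuous parts, but it does not exclude eigenvalues embedded in $(-\pi\kappa,\pi\kappa)$. We do not know whether there are any. A negative answer would make $\Phi$ purely absolutely continuous, like the phase operators of a different kind studied in \cite{DF}.

\begin{thebibliography}{99}
\bibitem{ABG} W.~O. Amrein, A. Boutet de Monvel, V. Georgescu, \emph{$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians}, Birkh\"auser, 1996.
\bibitem{DDL} B. Delourme, T. Duyckaerts, N. Lerner, \emph{On integrals over a convex set of the Wigner distribution}, arXiv:1901.07262.
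\bibitem{DF} J. Dombrowski, G.~H. Fricke, \emph{The absolute continuity of phase operators}, Trans. Amer. Math. Soc. 213 (1975), 363--372.
\bibitem{DHS94} D.~A. Dubin, M.~A. Hennings, T.~B. Smith, \emph{Quantization in polar coordinates and the phase operator}, Publ. RIMS Kyoto Univ. 30 (1994), 479--532.
\bibitem{DHS00} D.~A. Dubin, M.~A. Hennings, T.~B. Smith, \emph{Mathematical Aspects of Weyl Quantization and Phase}, World Scientific, 2000.
\bibitem{Gal} A. Galindo, \emph{Phase and number}, Lett. Math. Phys. 8 (1984), 495--500.
\bibitem{GW} J.~C. Garrison, J. Wong, \emph{Canonically conjugate pairs, uncertainty relations, and phase operators}, J. Math. Phys. 11 (1970), 2242--2249.
\bibitem{GN} C. G\'erard, F. Nier, \emph{The Mourre theory for analytically fibered operators}, J. Funct. Anal. 152 (1998), 202--219.
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
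\bibitem{Ler} N. Lerner, \emph{Integrating the Wigner Distribution on Subsets of the Phase Space, a Survey}, Memoirs of the European Mathematical Society, 2024.
\bibitem{Lynch} R. Lynch, \emph{The quantum phase problem: a critical review}, Phys. Rep. 256 (1995), 367--436.
\bibitem{Mou} E. Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. 78 (1981), 391--408.
\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.
\bibitem{SDH} T.~B. Smith, D.~A. Dubin, M.~A. Hennings, \emph{The Weyl quantization of phase angle}, J. Modern Opt. 39 (1992), 1603--1608.
\bibitem{Wer} R.~F. Werner, \emph{Wigner quantisation of arrival time and oscillator phase}, J. Phys. A 21 (1988), 4565--4575.
\bibitem{WB} J.~G. Wood, A.~J. Bracken, \emph{Bounds on integrals of the Wigner function: the hyperbolic case}, J. Math. Phys. 46 (2005), 042103.
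\bibitem{ZS} L.~H. Zaw, V. Scarani, \emph{All three-angle variants of Tsirelson's precession protocol, and improved bounds for wedge integrals of Wigner functions}, arXiv:2411.03132.
\end{thebibliography}
\end{document}
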